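# Rational invariant circles in analytic families of twist maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fierobe and Sorrentino proved that, in an analytic one-parameter family of twist maps, an invariant circle *filled with periodic points* of a given rotation number exists either for all parameters or for a discrete set of them. We remove the periodicity assumption. For arbitrary invariant circles of rational rotation number, the same alternative holds on each interval complementary to a discrete set of bifurcation values. No nondegeneracy is assumed, and a stratified version holds for any finite number of parameters. Two examples show that the bifurcation values cannot be dispensed with. We also prove the original alternative for general superlinear analytic families in every dimension.

## 1. Introduction

### 1.1. Setting

Analytic means real-analytic. The parameter space $\Lambda$ is a finite-dimensional analytic manifold. A subset of $\Lambda$ is *analytic* if it is closed and is locally the zero set of an analytic function. An analytic subset of an open interval is either the whole interval or has no accumulation point in it.

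Let $T(q,p)=(q+1,p)$ and $\pi(q,p)=q$. Let
$$\mathbb A=\{(\lambda,q,p):p^-(\lambda,q)<p<p^+(\lambda,q)\},$$
where $p^-<p^+$ are continuous, $1$-periodic in $q$, and may be infinite. Write $\mathbb A_\lambda$ for the slices.

An *analytic twist family* is an analytic map $F:\mathbb A\to\mathbb R^2$ such that each $F_\lambda=(Q,P)$ is injective, commutes with $T$, has $\partial_pQ>0$, and is exact. Exactness means that
$$P\,dQ-p\,dq=dS_\lambda(q,Q),\qquad S_\lambda(q+1,Q+1)=S_\lambda(q,Q).$$
Locally in $\lambda$, we normalize $S_\lambda$ to be analytic in $\lambda$.

Fix coprime integers $m$ and $n\ge1$, and put $G_\lambda=T^{-m}F_\lambda^n$ wherever this is defined. An *$m/n$-circle* is the graph $\Gamma\subset\mathbb A_\lambda$ of a continuous $1$-periodic function such that $F_\lambda\Gamma=\Gamma$ and $F_\lambda|_\Gamma$ has rotation number $m/n$. (By Birkhoff's theorem, rotational invariant curves of twist diffeomorphisms are graphs.) Set
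$$\mathcal R=\{\lambda: F_\lambda\text{ has an }m/n\text{-circle}\},$$
$$\mathcal P=\{\lambda:F_\lambda\text{ has an }m/n\text{-circle on which }G_\lambda=\mathrm{id}\}.$$

We need only that circles do not escape to the boundary:

**(C)** Every parameter has a neighbourhood over which all $m/n$-circles lie in one subset of $\mathbb A$ that is compact modulo $T$.

Condition (C) holds in the setting of [FS], where each $F_\lambda$ is a diffeomorphism of $\mathbb A_\lambda$ and $m/n$ lies in its open twist interval (Lemma 1).

Let $M_\lambda$ be the set of fixed points of $G_\lambda$ whose action $\sum_{j=0}^{n-1}S_\lambda(q_j,q_{j+1})$ is least among all fixed points. Write $G_\lambda-\mathrm{id}=(f_1,f_2)$ and
$$\mathcal X=(\partial_pf_1)\partial_q-(\partial_qf_1)\partial_p.$$
The *multiplicity* of a fixed point $z$ is the least $j$ with $\mathcal X^jf_2(z)\ne0$, or $\infty$ if there is none. When $df_1(z)\neq0$, this is the order of vanishing of $f_2$ along the curve $f_1=0$. It equals $1$ exactly when $z$ is nondegenerate.

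### 1.2. Previous results

Fierobe and Sorrentino [FS] proved that, for one parameter, $\mathcal P$ is discrete or the whole interval. They also gave a version in a Banach space of maps.

Earlier, Arnaud, Massetti and Sorrentino [AMS, Theorem 1.I] proved this alternative for periodic Lagrangian graphs in any dimension. Their families have generating functions $S(q,Q)+\lambda V(q)$, with $S$ strongly positive and with entire data. They remark that a strip of analyticity and a nonlinear dependence of the potential on $\lambda$ would suffice.

Both theorems require every point of the graph to be periodic. They do not cover rational circles made of separatrices, such as the two circles of rotation number $1/2$ of an elliptic billiard. Those circles are known to be absent for generic smooth twist maps (Herman [He]), and the corresponding separatrices split for generic analytic billiards (Baldomá, Florio, Leguil and Seara [BFLS]). Genericity results do not describe a given family, and I know of no earlier structure theorem for $\mathcal R$.

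### 1.3. New results

**Theorem A.** *Let $F$ be an analytic twist family satisfying (C).*

1. *The set $\mathcal P$ is analytic.*
2. *Suppose that, locally in $\lambda$, the set $M_\lambda/T$ consists of finitely many distinct points that move continuously, each with constant multiplicity. Then $\mathcal R$ is analytic.*
3. *With no further hypothesis, $\mathcal R$ is closed, and every parameter has a neighbourhood that is a finite disjoint union of connected analytic submanifolds $\Sigma$ such that $\mathcal R\cap\Sigma$ is analytic in $\Sigma$. In particular, $\partial\mathcal R$ has Hausdorff dimension at most $\dim\Lambda-1$.*
4. *If $\Lambda$ is an open interval, there is a closed discrete set $D\subset\Lambda$ such that, for every component $J$ of $\Lambda\setminus D$, either $J\subset\mathcal R$ or $\mathcal R$ has no accumulation point in $J$. In particular, $\partial\mathcal R$ is countable, and $\mathcal R$ is countable unless it contains an interval.*

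Part 1 is the theorem of [FS], which we reprove in our setting because we need it. Parts 2–4 are new. They allow the periodic orbits to be parabolic of any order, for all parameters at once.

**Corollary.**

*(a) Consider an analytic one-parameter family of analytic billiard tables with positive curvature. Outside one countable set of parameters, the existence of an $m/n$-circle is locally constant for each $m/n\in(0,1)$. If every table has a unique longest chord and that chord is nondegenerate, then a $1/2$-circle exists for all parameters or for a discrete set.*

*(b) Let $V$ be any nonconstant analytic $1$-periodic function. The set of $\lambda>0$ for which $(q,p)\mapsto(q+p+\lambda V'(q),\,p+\lambda V'(q))$ has an invariant circle of rotation number $0$ is bounded and can accumulate only at $0$.*

The next theorem shows that the form of Theorem A(4) is forced.

**Theorem B.**

*(a) For every $m/n$ there is an explicit analytic family $(F_c)_{c>0}$ of exact twist diffeomorphisms of the cylinder, with twist interval $\mathbb R$, such that*
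$$[1,\infty)\subset\mathcal R\subset(1/\pi,\infty).$$
*Thus the alternative "discrete or everything" is false for $\mathcal R$, even in the setting of [FS].*

*(b) There are $\kappa\in(0,1)$ and an analytic twist family over an interval $\Lambda\ni0$, satisfying (C) for $m/n=0$, such that*
$$\mathcal R=\Lambda\cap\big(\{0\}\cup\{\pm\kappa^j:j\in\mathbb Z\}\big).$$
*Thus isolated points of $\mathcal R$ can accumulate on $D$.*

The maps in (b) are defined on an annulus that they do not preserve. I do not know whether this accumulation can occur for diffeomorphisms of an annulus.

For the last result, let $S_\lambda(q,Q)$ be analytic on $\Lambda\times\mathbb R^d\times\mathbb R^d$ and invariant under diagonal integer translations. Assume that $Q\mapsto\partial_1S_\lambda$ and $q\mapsto\partial_2S_\lambda$ are diffeomorphisms of $\mathbb R^d$, so that $S_\lambda$ generates a symplectic twist map $F_\lambda$. A *Lagrangian graph* is the graph of $du$, where $u\in C^1(\mathbb R^d)$ has periodic gradient.

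**Theorem C.** *Assume that $S_\lambda(q,Q)/|Q-q|\to+\infty$ as $|Q-q|\to\infty$, locally uniformly in $\lambda$. Let $m\in\mathbb Z^d$ and $n\ge1$. Then the set of $\lambda$ for which $F_\lambda^n=\mathrm{id}+(m,0)$ on some Lagrangian graph is analytic. For one parameter, it is discrete or the whole interval.*

Strongly positive generating functions are superlinear, so Theorem C extends [AMS, Theorem 1.I] from perturbations by a potential to arbitrary analytic families. Its proof combines ideas of [AMS] and [FS]. The main work of the paper is in Theorems A and B.

## 2. Rational circles and their periodic points

**Lemma 1.** *Suppose that each $F_\lambda$ is a diffeomorphism of $\mathbb A_\lambda$. Suppose also that $\limsup(Q-q)<m/n$ at the lower end of $\mathbb A_\lambda/T$ and $\liminf(Q-q)>m/n$ at the upper end. Then (C) holds.*

*Proof.* Fix $\lambda_0$. The map $F_{\lambda_0}$ preserves orientation and commutes with $T$, so it fixes both ends. Choose $\alpha>0$ such that $Q-q<m/n-\alpha$ near the lower end and $Q-q>m/n+\alpha$ near the upper end. Choose an integer $N$ with $Nn\alpha>1$.

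Take continuous periodic graphs $\Gamma^-$ below $\Gamma^+$, so close to the ends that they and their first $Nn$ iterates lie in these neighbourhoods. On $\Gamma^\pm$ we have
$$\pm(Q-q-m/n)>0,\qquad \pm(\pi G^N-q)>1,$$
and these inequalities persist for $\lambda$ near $\lambda_0$.

On an $m/n$-circle, $|\pi G^N-q|<1$, so the circle misses $\Gamma^\pm$. It also has a point where $Q-q=m/n$. By the twist condition, that point lies between $\Gamma^-$ and $\Gamma^+$. Hence the whole circle does. ∎

Let $z=(q_*,p_*)$ be a fixed point of $G$ with $\partial_p(\pi G)(z)>0$. Then $(q,q')=(q,\pi G)$ are coordinates near $z$. Let $W(q,q')$ be the action of the corresponding orbit segment of length $n$. The function $W$ generates $G$ near $z$, and $\partial_{12}W<0$.

Put $U(q)=W(q,q)$. On the curve $f_1=0$ we have $f_2=U'$. Call $z$ a *minimum of order $2k$* if
$$U(q)=U(q_*)+a(q-q_*)^{2k}+\cdots,\qquad a>0.$$
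Its multiplicity is then $2k-1$.

The next lemma is essentially classical Birkhoff and Aubry–Mather theory (see [MF]). We prove it because our maps need not preserve their domain.

**Lemma 2.** *Assume (C), and let $\Gamma=\operatorname{graph}\gamma$ be an $m/n$-circle of $F_\lambda$.*

1. *The function $\gamma$ is Lipschitz, locally uniformly in $\lambda$. If $\lambda_j\to\lambda_0$, every sequence of $m/n$-circles of the maps $F_{\lambda_j}$ has a subsequence converging uniformly to an $m/n$-circle of $F_{\lambda_0}$. In particular, $\mathcal R$ and $\mathcal P$ are closed.*
2. *We have $\partial_p(\pi G_\lambda)>0$ on $\Gamma$.*
3. *The set of fixed points of $G_\lambda$ on $\Gamma$ is exactly $M_\lambda$.*
4. *Either $\Gamma=M_\lambda$, or $M_\lambda/T$ is finite and consists of minima of finite order.*

*Proof.* Write $DF=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, so $b>0$. The map $g(q)=Q(q,\gamma(q))$ is an increasing homeomorphism.

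(1) Let $(\xi,\eta)$ be a limit of unit chords of $\Gamma$ at $z$, oriented to the right. Its images under $DF^{\pm1}$ have nonnegative first component:
$$a(z)\xi+b(z)\eta\ge0,\qquad d(F^{-1}z)\xi-b(F^{-1}z)\eta\ge0.$$
Thus $\xi>0$, and (C) bounds the Dini derivatives of $\gamma$ locally uniformly in $\lambda$. So $\gamma$, $g$ and $g^{-1}$ are Lipschitz. The rest follows from (C) and the Arzelà–Ascoli theorem.

(2) For almost every $q$, the matrix of $DF$ in the frames $\{(1,\gamma'),(0,1)\}$ is
$$\begin{pmatrix}g'&b\\0&1/g'\end{pmatrix}.\tag{2.1}$$
Its three nonzero entries are bounded below by a positive constant. The same is then true of the upper right entry of a product of $n$ such matrices, which is $\partial_p(\pi G)$. Continuity gives the bound everywhere on $\Gamma$.

(3) The part of $\mathbb A_\lambda$ above $\Gamma$ is connected, and its image misses $\Gamma$. By (2.1), that image lies above $\Gamma$. Likewise the part below is mapped below.

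Let $u'=\gamma$ and $E(q,Q)=S(q,Q)+u(q)-u(Q)$. By the preceding paragraph and the twist condition, $\partial_QE=P-\gamma(Q)$ has the sign of $Q-g(q)$. Both partial derivatives of $E$ vanish on the Lipschitz graph of $g$, so $E$ has a constant value $E_0$ there. Hence $E\ge E_0$, with equality only on that graph.

Summing along any orbit segment with $q_n=q_0+m$ gives
$$\sum_{j=0}^{n-1}S(q_j,q_{j+1})\ge nE_0+m\int_0^1\gamma,\tag{2.2}$$
with equality exactly when the segment lies in $\Gamma$. Since $\Gamma$ has rotation number $m/n$, it contains a fixed point of $G$. This proves (3).

(4) Let $z=(q_*,p_*)\in M_\lambda$. By (2), $U$ is defined near $q_*$. By (2.2), $U(q)\ge U(q_*)$, with equality only if the corresponding segment lies in $\Gamma$.

If $U$ is locally constant, a neighbourhood of $z$ in $\Gamma$ therefore lies in $M_\lambda$. Otherwise, by analyticity, $z$ is a minimum of finite order and an isolated fixed point. So the nonisolated points of $M_\lambda$ form an open and closed subset of $\Gamma$. ∎

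**Proof of Theorem A(1).** We follow [FS]. Let $\lambda_0\in\mathcal P$, with circle $\Gamma_0$. By Lemma 2(2) and the implicit function theorem, for $\lambda$ near $\lambda_0$ the solutions of $\pi G_\lambda=q$ in a fixed tube around $\Gamma_0$ form the graph of a periodic function $\eta_\lambda(q)$, analytic in $(\lambda,q)$. Put
$$\Theta(\lambda)=\int_0^1f_2(\lambda,q,\eta_\lambda(q))^2\,dq.$$

For $\lambda\in\mathcal P$, the circle is unique by Lemma 2(3). By Lemma 2(1) it therefore depends continuously on $\lambda\in\mathcal P$. Near $\lambda_0$ it must be the graph of $\eta_\lambda$, so $\Theta(\lambda)=0$.

Conversely, if $\Theta(\lambda)=0$, this graph is pointwise fixed by $G_\lambda$. Its image under $F_\lambda$ is also pointwise fixed and lies in the tube, so the graph is invariant. Thus $\mathcal P=\{\Theta=0\}$ near $\lambda_0$. ∎

## 3. Separatrices of a minimum of any order

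Stable curves at nilpotent parabolic points were constructed by Fontich [Fo], following McGehee [McG]. Related results with parameters are in [BFM, CF]. We prove the exact statement we need, using McGehee's idea of a graph transform on a complex sector.

**Lemma 3.** *Let $z(\lambda)=(q(\lambda),p(\lambda))$ be an analytic family of minima of constant order $2k$. For $\lambda$ near $\lambda_0$ and some $\delta>0$, there are arcs*
$$\zeta_\lambda(x)=(q(\lambda)+x,\gamma_\lambda(x)),\qquad0\le x<\delta,$$
*with $\zeta_\lambda(0)=z(\lambda)$ and the following properties.*

1. *$G_\lambda\zeta_\lambda(x)=\zeta_\lambda(h_\lambda(x))$, where $0<h_\lambda(x)<x$ for $x>0$.*
2. *Both $\zeta$ and $\partial_x\zeta$ are continuous in $(\lambda,x)$ for $x\ge0$, and analytic in $(\lambda,x)$ for $x>0$.*
3. *Let $\Gamma=G_\lambda\Gamma$ be a Lipschitz graph through $z(\lambda)$ on which the points just to the right of $z(\lambda)$ move towards it. Then $\Gamma$ contains the whole arc $\zeta_\lambda$.*

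*The same holds on the left of $z(\lambda)$, and with $G_\lambda^{-1}$ in place of $G_\lambda$.*

We call these four arcs the right and left, stable and unstable *branches*.

*Proof.* Replacing $W(q,q')$ by $W(-q,-q')$ or by $W(q',q)$ preserves the hypotheses and permutes the four cases. So we treat the right stable branch.

*Normal form.* Use the coordinates $x=q-q(\lambda)$ and $v=\pi G-q$. Then
$$G(x,v)=(x+v,R(x,v)).$$
The point with coordinates $(x,0)$ is moved vertically by $U'$, and $\partial_pv>0$. Therefore
$$r(x):=R(x,0)=\beta x^{2k-1}+O(x^{2k}),\qquad\beta=\beta(\lambda)>0.$$

If $k=1$, then $DG=\begin{pmatrix}1&1\\ \beta&1+\beta\end{pmatrix}$ at the origin. This matrix is hyperbolic, with positive eigenvalues and nonvertical eigenvectors. Properties 1 and 2 follow from the analytic stable manifold theorem with parameters.

Let $k\ge2$. Rescaling $x$ and $v$ by a common positive analytic function of $\lambda$, we may assume $\beta=k$. Invariance of the area form $\varrho\,dx\wedge dv$ gives
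$$\varrho(x,r(x))\,\big(\partial_vR(x,0)-r'(x)\big)=\varrho(x,0).$$
So $\partial_vR(x,0)=1+O(x^{2k-2})$, and
$$R=v+kx^{2k-1}+O(x^{2k})+O(x^{2k-2}v)+O(v^2).$$
Substitute $v=-x^k(1+y)$. Since $k\ge2$, the map becomes $(x,y)\mapsto(X,Y)$ with
$$X=x\big(1-x^{k-1}(1+y)\big),\qquad Y=y+kx^{k-1}y(2+y)+O(x^k).\tag{3.1}$$
These functions are holomorphic, with uniform remainder, for small complex $x$, for $|y|<1/2$, and for $\lambda$ in a complex ball $\mathcal B$ about $\lambda_0$.

*Existence.* For large $\xi_0>0$, let
$$\Omega=\{\xi^{-1/(k-1)}:|\arg(\xi-\xi_0)|<\pi/4\},$$
using the principal root. If $x=\xi^{-1/(k-1)}\in\Omega$ and $|y|\le1/4$, then
$$X^{1-k}=\xi+(k-1)(1+y)+O(1/\xi).$$
The increment has argument in $(-\pi/4,\pi/4)$, and $X/x$ is close to $1$. Hence $X\in\Omega$.

On the circle $|y|=1/4$, formula (3.1) gives
$$Y/y=1+kx^{k-1}\big(2+y+O(x)\big).$$
Both $x^{k-1}$ and $2+y+O(x)$ have argument in $(-\pi/4,\pi/4)$, so $\operatorname{Re}(Y/y)>1$. On this circle, therefore, $|Y|>1/4$ and $Y$ has winding number one.

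Let $\mathcal H$ be the set of holomorphic functions $\phi$ on $\mathcal B\times\Omega$ that satisfy $|\phi|\le1/4$ and are real at real points. It is convex, and compact for locally uniform convergence by Montel's theorem. For $\phi\in\mathcal H$, Rouché's theorem shows that
$$Y(\lambda,x,y)=\phi(\lambda,X(x,y))$$
has exactly one root in $|y|\le1/4$. This root is simple and interior. It defines a function $\mathcal T\phi\in\mathcal H$.

The operator $\mathcal T$ is continuous. Indeed, if $\phi_j\to\phi$, every limit point of $\mathcal T\phi_j$ solves the equation for $\phi$ and so equals $\mathcal T\phi$. By the Schauder–Tychonoff theorem, $\mathcal T$ has a fixed point $\phi$.

For small real $x>0$, the curve
$$v=-x^k(1+\phi(\lambda,x))$$
satisfies property 1 and is jointly analytic. The domain $\Omega$ contains a disc of radius proportional to $x$ around each such $x$. Cauchy's estimate gives $\partial_x\phi=O(1/x)$, hence $\partial_xv=O(x^{k-1})$ uniformly in $\lambda$. This proves property 2.

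*Uniqueness, for every $k\ge1$.* Fix $\lambda$, and return to the unscaled variable $x=q-q(\lambda)$. Near $0$, let $\gamma_1,\gamma_2$ describe the branch and $\Gamma$. Let $h_1,h_2$ be the increasing maps that $G$ induces on them. Put $u_i(x)=\int_0^x\gamma_i$ and
$$E_i(x,x')=W(x,x')-W(0,0)+u_i(x)-u_i(x').$$
Both partial derivatives vanish on the Lipschitz graph of $h_i$, so $E_i(x,h_i(x))=0$. Moreover,
$$\partial_xE_i=\partial_1W(x,x')-\partial_1W(x,h_i(x))$$
has the sign of $h_i(x)-x'$. So $E_i(\cdot,x')$ is smallest at $h_i^{-1}(x')$, and $E_i\ge0$ for small $x,x'\ge0$.

Evaluating $E_2-E_1$ at $(x,h_1(x))$ gives
$$(u_2-u_1)(x)\ge(u_2-u_1)(h_1(x)).$$
Since $h_1^j(x)\to0$, iteration gives $u_2\ge u_1$. By symmetry, $u_1=u_2$ near $0$. Thus $\Gamma$ contains an initial piece of the branch. Every point of the branch has an iterate in that piece. Since $G$ is injective and $G\Gamma=\Gamma$, the whole branch lies in $\Gamma$. ∎

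## 4. Proof of Theorem A and its corollary

**Proposition 4.** *Assume (C). Let $z_1(\lambda),\dots,z_N(\lambda)$ be continuous families of fixed points of $G_\lambda$, each of constant multiplicity. Suppose that, modulo $T$, they are distinct and permuted by $F_\lambda$. Suppose also that they represent exactly $M_\lambda/T$ whenever $\lambda\in\mathcal R$. Then $\mathcal R$ is analytic.*

This contains Theorem A(2).

*Proof.* Since $\mathcal R$ is closed, it suffices to work near a point $\lambda_0\in\mathcal R$.

**Step 1: the periodic points move analytically.** By Lemma 2, the points $z_i(\lambda_0)$ lie on a graph and are minima of finite orders $2k_i$. Label the points and all their translates by $i\in\mathbb Z$, with increasing abscissae $q_i(\lambda)$. Near $\lambda_0$,
$$z_{i+N}=Tz_i,\qquad F_\lambda z_i=z_{i+s}$$
for a fixed integer $s$.

The multiplicity is constant, so $q_i(\lambda)$ is a zero of $U_\lambda',\dots,U_\lambda^{(2k_i-1)}$. By continuity, $U_\lambda^{(2k_i)}>0$ there. The implicit function theorem, applied to $U_\lambda^{(2k_i-1)}$, shows that $z_i(\lambda)$ is an analytic family of minima of order $2k_i$. Lemma 3 therefore applies to it.

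**Step 2: patterns.** Every $m/n$-circle passes through all the $z_i$ and contains no other fixed point of $G$. On its arc between $z_i$ and $z_{i+1}$, the function $\pi G-q$ thus has a constant sign $\sigma_i$. Call $\sigma=(\sigma_i)$ the *pattern* of the circle. It satisfies $\sigma_{i+N}=\sigma_{i+s}=\sigma_i$, so there are finitely many patterns.

Let $\mathcal R_\sigma$ be the set of nearby parameters with a circle of pattern $\sigma$. It is closed: the weak sign inequalities pass to a limit circle, and they are strict there by Lemma 2(3). A finite union of analytic sets is analytic. So it is enough to find an equation for $\mathcal R_\sigma$ near $\lambda_0$ when $F_{\lambda_0}$ has a circle $\Gamma_0$ of pattern $\sigma$.

**Step 3: the equation.** Consider an index with $\sigma_i=+$; the other case is symmetric. Let $\zeta^u_\lambda$ be the right unstable branch of $z_i$, with $G_\lambda^{-1}\zeta_\lambda^u=\zeta_\lambda^u\circ h_\lambda$. Let $\zeta^s_\lambda$ be the left stable branch of $z_{i+1}$. At $\lambda_0$, both lie in $\Gamma_0$ by Lemma 3(3).

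Fix $x_0\in(0,\delta)$ and $0<x_1<h_{\lambda_0}(x_0)$, and put $J_i=[x_1,x_0]$. Choose $\nu$ such that
$$G_{\lambda_0}^\nu\zeta^u_{\lambda_0}(J_i)\subset\zeta^s_{\lambda_0}\big((0,\delta/2)\big).$$
For $\lambda$ near $\lambda_0$ and $x\in J_i$, let $\Delta_i(\lambda,x)$ be the signed vertical distance from $G_\lambda^\nu\zeta_\lambda^u(x)$ to the branch $\zeta^s_\lambda$. It is analytic by Lemma 3(2). Hence so is
$$\Theta_\sigma(\lambda)=\sum_{i=1}^N\int_{J_i}\Delta_i(\lambda,x)^2\,dx.$$

If $\lambda\in\mathcal R_\sigma$, its circle is an invariant graph that contains both branches for each $i$. Therefore $\Theta_\sigma(\lambda)=0$.

**Step 4: the converse.** Suppose that $\lambda$ is near $\lambda_0$ and $\Theta_\sigma(\lambda)=0$. Let $C_i$ consist of the arc $G_\lambda^\nu\zeta^u_\lambda([0,x_0])$, followed by the part of $\zeta^s_\lambda$ from the endpoint of that arc to $z_{i+1}$.

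Apart from its endpoints, $C_i$ is the union of all $G_\lambda$-iterates of the fundamental arc $\zeta^u_\lambda([h_\lambda(x_0),x_0])$. Indeed, the iterates up to the $\nu$-th fill the first piece. The $\nu$-th is a fundamental arc of the stable branch, so the later ones fill the second piece. Thus $G_\lambda C_i=C_i$.

At $\lambda_0$, the two pieces and their images under $F_{\lambda_0}$ are compact immersed $C^1$ arcs in the Lipschitz graph $\Gamma_0$. Their tangents are therefore nowhere vertical. By Lemma 3(2), this persists for nearby $\lambda$, with the same orientations.

Consequently $\Gamma=\bigcup_iC_i$ and $F_\lambda\Gamma$ are periodic Lipschitz graphs, both invariant under $G_\lambda$. Both pass through the $z_i$, and both have pattern $\sigma$ because $\sigma_{i+s}=\sigma_i$. By Lemma 3(3), $F_\lambda\Gamma$ contains the unstable branches used above, and hence every $C_i$. So $F_\lambda\Gamma=\Gamma$.

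We have shown that $\mathcal R_\sigma=\{\Theta_\sigma=0\}$ near $\lambda_0$. ∎

To remove the constancy assumptions we use two standard facts.

* **Noetherianity** [GR, Chapter 5]. An increasing sequence of coherent ideal sheaves on a complex manifold is stationary near each compact set.
* **Analytic cell decomposition** [DM]. Given finitely many sets definable in the o-minimal structure $\mathbb R_{\rm an}$, there is a finite cylindrical decomposition of the ambient space into analytic cells, compatible with these sets. In $\mathbb R^\ell\times\mathbb R^2$, the cells project onto the cells of a decomposition of $\mathbb R^\ell$. A cell over a base cell $\Sigma$ is either the graph of an analytic map $\Sigma\to\mathbb R^2$ or has all its fibres infinite.

**Proof of Theorem A(3).** Work over a small closed box $L$ in a chart of $\Lambda$. By (C), all $m/n$-circles over $L$ lie in a set $K\subset\mathbb A$ consisting of finitely many compact boxes and their $T$-translates. Define
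$$Z=\{(\lambda,z):\lambda\in L,\ 0\le\pi z<1,\ (\lambda,F_\lambda^jz)\in K\text{ for }0\le j<n,\ G_\lambda z=z\}.$$
Let $Z^{\min}\subset Z$ consist of the points that minimize the action in their fibre over $\lambda$. Only analytic functions restricted to compact boxes are involved, so both sets are definable in $\mathbb R_{\rm an}$.

Each fibre of $Z^{\min}$ is $F_\lambda$-invariant modulo $T$. For $\lambda\in\mathcal R$ it represents $M_\lambda/T$, by Lemma 2(3).

The functions $f_1,f_2,\mathcal Xf_2,\mathcal X^2f_2,\dots$ extend holomorphically to a common neighbourhood of the compact set $\overline Z$. By Noetherianity, the finite multiplicities occurring on $Z$ are bounded. So multiplicity partitions $Z^{\min}$ into finitely many definable sets.

Take an analytic cell decomposition compatible with these sets and with $(\operatorname{int}L)\times\mathbb R^2$. Let $\Sigma\subset\operatorname{int}L$ be a base cell. There are three cases.

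* The fibres of $Z^{\min}$ over $\Sigma$ are empty. Then $\mathcal R\cap\Sigma=\varnothing$.
* They are all infinite. Then $\mathcal R\cap\Sigma=\mathcal P\cap\Sigma$ by Lemma 2(4), and this set is analytic by part 1.
* They are given by finitely many disjoint analytic sections of constant multiplicity. Then Proposition 4 applies to the family restricted to $\Sigma$.

This proves the decomposition statement. The boundary of $\mathcal R$ lies in the union of the lower-dimensional cells and of proper analytic subsets of the open cells. This gives the dimension bound. ∎

**Proof of Theorem A(4).** Let $D$ be the set of points having no neighbourhood in which $\mathcal R$ is analytic. It is closed. By part 3 it is locally contained in a finite set of zero-dimensional cells. On each component of its complement, $\mathcal R$ is analytic. ∎

We shall use Herman's formula [He]. Consider a map
$$(q,p)\mapsto(q+P,P),\qquad P=p+\varphi(q).\tag{4.1}$$
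By direct substitution, its invariant circles are exactly the graphs of $\mathrm{id}-g^{-1}$, where $g$ is an increasing lift of a circle homeomorphism satisfying
$$g+g^{-1}=2\,\mathrm{id}+\varphi.\tag{4.2}$$
The dynamics on the circle is $g$. In particular, an invariant circle can exist only if $2\,\mathrm{id}+\varphi$ is strictly increasing.

**Proof of the Corollary.** (a) The billiard maps form an analytic family satisfying Lemma 1 for every $m/n\in(0,1)$; see [FS]. Take the union of the countable sets $\partial\mathcal R$ over all such rationals.

For $m/n=1/2$, the set $M_\lambda$ corresponds to the longest chords. A unique longest chord varies continuously, and a nondegenerate one has multiplicity $1$. Apply Theorem A(2).

(b) Here $S_\lambda=\frac12(Q-q)^2+\lambda V(q)$, so $M_\lambda=\{(q,0):V(q)=\min V\}$. The multiplicities are the orders of vanishing of $V'$, which do not depend on $\lambda>0$. By Theorem A(2), $\mathcal R$ is analytic in $(0,\infty)$. For large $\lambda$, the function $2q+\lambda V'(q)$ is not increasing. So $\mathcal R$ is bounded, and hence has no accumulation point in $(0,\infty)$. ∎

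## 5. Proof of Theorem B

### 5.1. A half-line of parameters

Let $\psi(\theta)=\theta+\frac12\sin\theta$. For $c>0$, put
$$\Phi_c(\theta)=2\arg(\cos\theta+ic\sin\theta)+\frac{c\sin\theta}{\cos^2\theta+c^2\sin^2\theta},$$
with the continuous branch of the argument that vanishes at $\theta=0$. Let $F_c$ be the map (4.1) with
$$\varphi_c(q)=\frac{\Phi_c(\psi^{-1}(2\pi nq))}{2\pi n}-2q.$$
This function is jointly analytic, $1$-periodic and odd. So $F_c$ is an analytic family of exact twist diffeomorphisms with twist interval $\mathbb R$.

Suppose $c=\cosh t\ge1$. Let $\rho^t$ be the flow of $\dot\theta=\sin\theta$. Then
$$\rho^t(\theta)=2\arg\Big(\cos\frac\theta2+ie^t\sin\frac\theta2\Big),\qquad
\sin\rho^t(\theta)=\frac{\sin\theta}{\cosh t-\sinh t\cos\theta}.$$
Adding the formulas for $t$ and $-t$ gives
$$\psi\circ\rho^t+\psi\circ\rho^{-t}=\Phi_c.$$
Therefore
$$g(q)=\frac mn+\frac{(\psi\circ\rho^t\circ\psi^{-1})(2\pi nq)}{2\pi n}$$
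satisfies (4.2). Since $g(j/n)=(j+m)/n$, its rotation number is $m/n$. Thus $c\in\mathcal R$.

If $c\le1/\pi$, then
$$\Phi_c(\pi/2)=\pi+1/c\ge2\pi=\Phi_c(\pi).$$
So $2\,\mathrm{id}+\varphi_c$ is not strictly increasing, and $F_c$ has no invariant circle of any rotation number. This proves (a). ∎

### 5.2. A convergent sequence of parameters

In this example, a separatrix passes a second saddle in a time of order $\log(1/|\lambda|)$. It closes up only when that time takes the right value modulo the time step. We first build a smooth family and then make it analytic by changing coordinates. This use of an auxiliary analytic structure is in the spirit of Berger [Be].

**The smooth family.** We work on the cylinder. Let $w$ be $\frac12$-periodic, equal to $|q|$ for $|q|\le\frac15$, and smooth and positive on $(0,\frac12)$. Put
$$H=\tfrac12\big(p^2-w(q)^2\big).$$
The graph $K$ of $w$ consists of the upper separatrices joining the saddles $A=(0,0)$ and $B=(\frac12,0)$.

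Let $f$ be the time-$\tau$ map of $H$. Take $\tau>0$ so small that, near $K$, the map $f$ has positive twist and changes $q$ by less than $0.01$. For $|q|<\frac15$, use $x=(p+q)/2$ and $y=(p-q)/2$. Then $H=2xy$ and
$$f(x,y)=(e^\tau x,e^{-\tau}y)$$
as long as the orbit stays in this region.

The function
$$\chi(y)=\frac1y\exp\Big(\frac\tau{4\pi}\sin\frac{2\pi\log y}\tau\Big)$$
is a decreasing analytic diffeomorphism of $(0,\infty)$, and $\chi(e^{-\tau}y)=e^\tau\chi(y)$.

Let $\beta$ be smooth, equal to $0$ on $(-\infty,0.02]$ and to $1$ on $[0.05,\infty)$. With $\varepsilon=\lambda^2$, define
$$\Psi_\lambda(x,y)=\big(x+\varepsilon\beta(y)\chi(y),\ y+\varepsilon\beta(x)\chi^{-1}(x)\big),$$
where $\chi^{-1}$ is the inverse function. Near any point of $K$, at most one of the cutoffs is nonzero. So $\Psi_\lambda$ is locally a shear and preserves area. For $|q|>0.08$ it is analytic near $K$ and commutes with the linear map above.

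Let $N$ be a thin neighbourhood of $K$, and set
$$N_A=N\cap\{|q|<0.18\},\qquad N_B=N\cap\{0.1<q<0.9\}.$$
For small $\lambda$, put $f_\lambda=\Psi_\lambda^{-1}f\Psi_\lambda$ on $N_A$ and $f_\lambda=f$ on $N_B$. The definitions agree on the overlap. They give a smooth family of area-preserving twist embeddings whose only fixed points are $A$ and $B$.

**Making the family analytic.** On the space of pairs $(\lambda,z)$ with $z\in N$, consider the following charts:

* $(\lambda,\Psi_\lambda)$ on $N_A$;
* $(\lambda,q,p)$ where $|q-\frac12|<\frac15$;
* $(\lambda,t,H)$ over each of the intervals $0.1<q<0.4$ and $0.6<q<0.9$, where $t=\int_{q_0}^q(2H+w(s)^2)^{-1/2}\,ds$ and $q_0$ is the midpoint of the interval.

The last integral is analytic in $H$. It is jointly analytic in $(q,H)$ wherever $w$ is analytic near $q$. Hence all transition maps are analytic. In these charts, $f_\lambda$ is linear about a saddle or is the translation $t\mapsto t+\tau$, and the area form has constant density. So the family and the area form are analytic for this atlas.

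By the Morrey–Grauert–Whitney approximation theorem [Hi, Chapter 2, §5], smooth maps between analytic manifolds can be $C^1$-approximated by analytic ones. Approximate $(q,p)$ by $(\tilde q,\tilde p)$, analytic for the new atlas. For a close approximation and small $\lambda$, the following hold near $K$:

* $(\tilde q,\tilde p)$ are coordinates on the annulus;
* the twist condition $d\tilde q\wedge d(\tilde q\circ f_\lambda)>0$ holds;
* curves with $|dp/dq|\le1+\sup|w'|$ are graphs over $\tilde q$.

Replace $\tilde p$ by the integral of the area density along the vertical, starting from an analytic section near $K$. The coordinates are now also area-preserving. Restrict to a thin strip around $K$ and to small $|\lambda|$. We obtain an analytic twist family, apart from exactness, which is checked below.

**Its circles.** Let $\lambda\ne0$. The upper unstable and stable separatrices of $B$ follow $K$ until they enter $N_A$. By invariance, in the chart $\Psi_\lambda$ they then cross $N_A$ along the respective curves
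$$x=\varepsilon\chi(y)\qquad\text{and}\qquad x=\chi(y/\varepsilon).\tag{5.1}$$
These curves have $|dp/dq|<1$ in that chart, so they are graphs over $\tilde q$. They converge uniformly to $K$ as $\lambda\to0$.

By the formula for $\chi$, the curves (5.1) share an arc if and only if $\log\varepsilon\in\tau\mathbb Z$, and then they coincide. In that case, together with $K\cap N_B$, they form a $0$-circle.

Conversely, let $\Gamma$ be a $0$-circle in the strip. It contains $A$ or $B$, and on each side of such a point it contains an entire separatrix. The lower separatrices of both saddles leave the strip.

The upper unstable separatrix of $A$ also leaves the strip. It enters $N_B$ along $y=-\varepsilon\chi^{-1}(x)$, where $H<0$. Since $H$ is conserved in $N_B$, its orbits turn back before reaching $B$ and follow the lower separatrix out of the strip. Thus neither separatrix on the right of $A$ can lie in $\Gamma$, and $A\notin\Gamma$.

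So $\Gamma$ contains both upper separatrices of $B$. Since $\Gamma$ is a graph, the curves (5.1) share an arc, and $\log\varepsilon\in\tau\mathbb Z$.

For $\lambda=0$, the only $0$-circle in the strip is $K$. All these circles lie in a thinner closed strip, so (C) holds. Finally, the period of $P\,dQ-p\,dq$ around the annulus is analytic in $\lambda$ and vanishes whenever there is an invariant circle. It therefore vanishes identically, and the family is exact. This proves (b), with $\kappa=e^{-\tau/2}$. ∎

## 6. Proof of Theorem C

Put $G_\lambda=F_\lambda^n-(m,0)$, and call the parameter set in the theorem $\mathcal P$. Let $\Gamma=\operatorname{graph}du$ be pointwise fixed by $G_\lambda$. There is $c\in\mathbb R^d$ with $u(q+l)-u(q)=c\cdot l$ for all $l\in\mathbb Z^d$.

**Minimality.** This step follows [AMS]. For $N\in\{n,2n\}$, consider
$$E_N(q_0,\dots,q_N)=\sum_{j=0}^{N-1}S(q_j,q_{j+1})+u(q_0)-u(q_N).$$
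This function is invariant under diagonal integer translations. Since $S$ is superlinear and $u$ is Lipschitz, it attains its minimum. The critical point equations show that each minimizer is an orbit segment starting on $\Gamma$.

The orbits starting on $\Gamma$ give a connected set of critical points of the smooth periodic action
$$\sum_{j=0}^{n-1}S(q_j,q_{j+1}),\qquad q_n=q_0+m.$$
By Sard's theorem they all have the same action $a$. So $E_N=(N/n)(a-c\cdot m)$ on all of them. The minimizers of $E_N$ are therefore exactly the segments starting on $\Gamma$.

It follows that $a$ is the minimum of the periodic action, and that $\Gamma$ is the set of initial points of the minimizing periodic orbits. In particular, $\Gamma$ is unique.

**No conjugate points.** Let $(\xi_j)$ be a Jacobi field along an orbit in $\Gamma$, with $\xi_0=\xi_n=0$. The Hessian of the action on $[0,2n]$ with fixed endpoints is nonnegative. Its quadratic form vanishes on the vector
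$$(\xi_1,\dots,\xi_{n-1},0,\dots,0),$$
so this vector lies in its kernel. Since $\partial_{12}S$ is invertible, the $n$-th equation gives $\xi_{n-1}=0$. A Jacobi field with two consecutive zeros vanishes. Thus $\partial_p(\pi G_\lambda)$ is invertible along $\Gamma$.

**Compactness.** Let $\lambda\in\mathcal P$ range in a compact subset of $\Lambda$. The minimum $a$ is bounded above. By uniform superlinearity, the steps $|q_{j+1}-q_j|$ of the minimizers are bounded, and hence so is $du$.

Varying the last point of a minimizer of $E_n$ gives an upper quadratic bound for $u$. Varying the first point gives a lower one. Together they give
$$|u(y)-u(q)-du(q)(y-q)|\le C|y-q|^2\qquad(|y-q|\le1),$$
with $C$ uniform. So the functions $du$ are uniformly Lipschitz. By the Arzelà–Ascoli theorem, $\mathcal P$ is closed. By uniqueness, $\Gamma$ depends continuously on $\lambda\in\mathcal P$.

**The equation.** Fix $\lambda_0\in\mathcal P$. For nearby $\lambda$, the implicit function theorem describes the solutions of $\pi G_\lambda=q$ near the graph at $\lambda_0$ as $p=\eta_\lambda(q)$, with $\eta$ periodic and jointly analytic. Put
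$$\Theta(\lambda)=\int_{[0,1]^d}\Big(\big|G_\lambda(q,\eta_\lambda(q))-(q,\eta_\lambda(q))\big|^2+\big|D\eta_\lambda-(D\eta_\lambda)^{\mathsf T}\big|^2\Big)\,dq,$$
using Euclidean norms. This analytic function vanishes exactly when the graph of $\eta_\lambda$ is Lagrangian and pointwise fixed by $G_\lambda$. By the continuity just proved, for $\lambda\in\mathcal P$ near $\lambda_0$ the periodic Lagrangian graph is the graph of $\eta_\lambda$. Hence $\mathcal P=\{\Theta=0\}$ near $\lambda_0$. ∎
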